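\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\Zb{{\mathbf b}}
\newcommand\Ze{{\mathbf e}}
\newcommand\Zf{{\mathbf f}}
\newcommand\Zw{{\mathbf w}}
\newcommand\Zx{{\mathbf x}}
\newcommand\Zy{{\mathbf y}}
\newcommand\Zz{{\mathbf z}}
\newcommand\pmat[1]{\begin{pmatrix} #1 \end{pmatrix}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\real{Re}
\DeclareMathOperator\imag{Im}

\title{Hermitian spectral radius of digraphs:\\ sharper bounds and the classification up to $\sqrt{2+\sqrt5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
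Guo and Mohar proved that the Hermitian adjacency matrix of a digraph satisfies $\rho\le3\la_1$, and they classified the digraphs with $\rho<\sqrt3$. Both results are strengthened here. We complete the classification up to Hoffman's limit $\sqrt{2+\sqrt5}$. In this range it was known for signed graphs and for digraphs without negative $4$-cycles; we find all remaining digraphs. One of them has six vertices and spectral radius $2$, and is missing from the known list for $\rho\le2$. We also prove that $\rho\le\frac32(\la_1+\mu)$ and $\rho\le\la_1+3\la_1^{1/3}\mu^{2/3}$, where $\mu=\max\{\la_2,0\}$. The first inequality is the best refinement of $\rho\le 3\la_1$ that is linear in $\la_1$ and $\mu$, and the exponent $2/3$ in the second is optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The number $\La=\sqrt{2+\sqrt5}\approx2.0582$ is a natural boundary in the study of graphs with small spectral radius. Hoffman \cite{Ho} found the limit points of spectral radii below $\La$, and Shearer \cite{Sh} showed that every larger number is a limit point. The graphs with spectral radius at most $\La$ were classified in \cite{CDG,BN}. For signed graphs, the classification was carried up to $2$ by McKee and Smyth \cite{MS} and up to $\La$ by Wang, Dong, Hou and Li \cite{WDHL}.

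For digraphs, the same question is asked about the Hermitian adjacency matrix, introduced by Liu and Li \cite{LL} and by Guo and Mohar \cite{GM}. Guo and Mohar treated spectral radius below $\sqrt3$ in \cite{GM} and below $2$ in \cite{GM2}. Gavrilyuk and Munemasa \cite{GaMu} treated spectral radius at most $2$, using the work of Greaves \cite{Gr} on matrices over the Gaussian integers. Yu and van Dam \cite{YD} found all limit points, and reached $\La$ in the classification under the assumption that no $4$-cycle has weight $-1$.

In this paper we remove that assumption. A digraph in which every cycle has real weight is equivalent to a signed graph, and for these we rely on the list in \cite{WDHL}, which we do not reprove. We show that every signed graph on that list comes from a digraph, and we determine all other connected digraphs with spectral radius at most $\La$ (see Theorem \ref{thm:main}). Exactly two of these, up to equivalence, contain a negative $4$-cycle and have spectral radius greater than $2$. The proof needs no computer search and uses none of the earlier classifications. It also produces a maximal digraph of spectral radius $2$ that has to be added to the list in \cite{GaMu} (see Section \ref{sec:examples}).

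Our second subject is the inequality $\rho(X)\le3\la_1(X)$ of \cite{GM}, which replaces the Perron--Frobenius equality $\rho=\la_1$. It was extended to other weights with non-negative real part by Mohar \cite{Mo} and by Samanta and Kannan \cite{SK}. The factor $3$ cannot be lowered, but $\la_1$ can be replaced by an average. With $\mu=\max\{\la_2,0\}$, we prove that
$$
  \rho\le 3\cdot\frac{\la_1+\mu}{2}\qquad\text{and}\qquad \rho\le\la_1+3\la_1^{1/3}\mu^{2/3}
$$
for every Hermitian matrix whose entries have non-negative real parts. Thus the Perron--Frobenius equality holds approximately when $\la_2$ is small compared with $\la_1$. See Theorems \ref{thm:linear} and \ref{thm:gap}. The best constant in the second bound lies between $2.70$ and $3$; we have not determined it.

\section{Definitions}
\label{sec:defn}

The \emph{Hermitian adjacency matrix} $H=H(X)$ of a digraph $X$ has $H_{uv}=1$ if both $uv$ and $vu$ are arcs (a \emph{digon}), $H_{uv}=i$ and $H_{vu}=-i$ if only $uv$ is an arc, and zeros elsewhere. We also write $H(u,v)$ for $H_{uv}$. The eigenvalues of a Hermitian matrix of order $n$ are denoted $\la_1\ge\dots\ge\la_n$. We put $\rho=\max\{\la_1,-\la_n\}$ and, for $n\ge2$, $\mu=\max\{\la_2,0\}$.

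It is convenient to allow the entry $-1$ as well. A \emph{unit} is one of $\pm1,\pm i$. A \emph{gain graph} $X$ is given by a Hermitian matrix $H=H(X)$ with zero diagonal whose non-zero entries are units. It is a \emph{signed graph} if $H$ is real. Adjacency, degrees $d(v)$, cycles and connectivity refer to the underlying graph, whose edges are the pairs $uv$ with $H_{uv}\ne0$. \emph{Subgraphs} are always induced, and $Y+v$ is the subgraph on $V(Y)\cup\{v\}$.

The \emph{weight} of a cycle $v_1v_2\cdots v_k$ is $H(v_1,v_2)H(v_2,v_3)\cdots H(v_k,v_1)$. The cycle is \emph{real}, \emph{negative} or \emph{imaginary} if its weight is $\pm1$, $-1$ or $\pm i$, respectively. In a digraph, a cycle is imaginary exactly when an odd number of its edges are not digons.

\emph{Switching} replaces $H$ by $D^*HD$, where $D$ is a diagonal matrix of units. Two gain graphs are \emph{equivalent} if they differ by switching, relabelling and possibly complex conjugation. For digraphs, this is the equivalence given by the four-way switching of \cite{GM} and by taking the converse. It preserves the spectrum. Switching preserves the weights of cycles, and can be used to prescribe the entries on a spanning forest. In particular, a gain graph is equivalent to a signed graph if and only if it has no imaginary cycle. We say that $Y$ \emph{embeds} in $X$ if it is equivalent to a subgraph of $X$.

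A gain graph is \emph{small} if $\rho\le\La$. By interlacing, subgraphs of small gain graphs are small. With $\varphi=(1+\sqrt5)/2$ and $\tau=\frac12\log\varphi$, we have
\[
  \La=\varphi^{3/2}=2\cosh\tau,\qquad 2\sinh\tau=1/\La .
\]

\section{Basic properties}
\label{sec:basics}

We begin with restrictions that come from the square of the matrix.

\begin{lemma}
\label{lem:square}
A small gain graph has maximum degree at most $4$. Moreover, for distinct vertices $u$ and $v$:
\begin{enumerate}[\rm (i)]
\item If $d(u)=4$, then $(H^2)_{uv}=0$.
\item If $d(u)=d(v)=3$, then $|(H^2)_{uv}|<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\La^2I-H^2$ is positive semidefinite and $(H^2)_{uu}=d(u)$. Hence $d(u)\le4$ and
\[
  |(H^2)_{uv}|^2\le(\La^2-d(u))(\La^2-d(v)).
\]
This gives (ii). In (i) we may assume that $d(v)\ge1$. The right side is then at most $3-\sqrt5<1$, and $(H^2)_{uv}$ is a Gaussian integer.
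\end{proof}

Let $Y$ be a subgraph of $X$ with $\la_1(Y)<\La$. For $v\notin V(Y)$, let $\Zb_v$ be the column of $H(X)$ indexed by $v$, restricted to $V(Y)$. Define
\[
  R_Y=(\La I-H(Y))^{-1},\qquad
  M_Y(u,v)=\La\delta_{uv}-H_{uv}-\Zb_u^*R_Y\Zb_v\quad(u,v\notin V(Y)).
\]
Thus $M_Y$ is a Schur complement in $\La I-H(X)$. We use the following standard fact. If the principal submatrix of $M_Y$ on a set $U$ is positive definite, then the subgraph $Y'$ on $V(Y)\cup U$ has $\la_1(Y')<\La$, and the inverse of that submatrix is the $U\times U$ block of $R_{Y'}$.

\begin{lemma}
\label{lem:schur}
Let $X$ be small, let $Y$ be a subgraph with $\la_1(Y)<\La$, and let $v\notin V(Y)$.
\begin{enumerate}[\rm (i)]
\item The matrix $M_Y$ is positive semidefinite. In particular, $\Zb_v^*R_Y\Zb_v\le\La$.
\item If $\rho(Y)=2$ and $\Zx$ is an eigenvector of $Y$ for $2$ or $-2$, then $|\Zx^*\Zb_v|^2<\frac18\|\Zx\|^2$.
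\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\La I-H(X)$ is positive semidefinite. In (ii), we may assume that the eigenvalue is $2$, by passing to $-H$ if necessary. Then
\[
  \frac{|\Zx^*\Zb_v|^2}{(\La-2)\|\Zx\|^2}\le\Zb_v^*R_Y\Zb_v\le\La ,
\]
and $\La(\La-2)<0.12$.
\end{proof}

\begin{corollary}
\label{cor:triangle}
In a small gain graph, a vertex outside a real triangle has either no neighbours or exactly two neighbours in it. In the latter case it forms a real triangle with them.
\end{corollary}

\begin{proof}
After switching, and passing to $-H$ if necessary, all entries on the triangle are $1$. By Lemma \ref{lem:schur}(ii), the entries of $\Zb_v$ sum to $0$. An odd number of units cannot sum to $0$, so $\Zb_v$ is zero or has exactly two non-zero entries, which are opposite.
\end{proof}

Nothing is lost by working with gain graphs. The next proof is adapted from Lov\'asz's proof of Brooks' theorem \cite{Lo}.

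\begin{proposition}
\label{prop:realize}
Every connected small gain graph is equivalent to a digraph.
\end{proposition}

\begin{proof}
We need units $x_v$ with $\overline{x_u}H_{uv}x_v\ne-1$ for every edge $uv$. A choice of $x_u$ excludes one of the four values at each neighbour of $u$. If some vertex has degree at most $3$, we choose the values greedily, in order of decreasing distance from that vertex.

Otherwise the underlying graph $G$ is $4$-regular. It is not $K_5$, by Lemma \ref{lem:square}(i), since three units cannot sum to $0$. If $G$ has a cut-vertex $v$, we apply the first case to each component of $G-v$ together with $v$, and multiply the solutions by units so that they agree at $v$. If $G$ is $2$-connected, then, being regular of degree at least $3$ and not complete, it has a vertex $u$ with non-adjacent neighbours $v,w$ such that $G-v-w$ is connected \cite{Lo}. Choose $x_v$ and $x_w$ to exclude the same value at $u$, and continue greedily in order of decreasing distance from $u$ in $G-v-w$.
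\end{proof}

\section{Spectral radius}
\label{sec:radius}

Let $\mathcal H$ be the class of Hermitian matrices of order at least $2$ whose entries have non-negative real parts. It contains the Hermitian adjacency matrices of digraphs, and these approximate every member of the class in the following sense.

\begin{lemma}
\label{lem:blowup}
For every non-zero $Z\in\mathcal H$ there are $\varepsilon>0$ and digraphs $X_N$ such that $\la_1(X_N)$, $\mu(X_N)$ and $\rho(X_N)$, divided by $\varepsilon N$, tend to $\la_1(Z)$, $\mu(Z)$ and $\rho(Z)$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that all entries of $\varepsilon Z$ lie in the convex hull of $\{0,1,i,-i\}$. Let $J_N$ be the all-ones matrix of order $N$. Choose the entries of $H(X_N)$ above the diagonal independently from $\{0,1,i,-i\}$, with expectations given by $\varepsilon Z\otimes J_N$. The difference $E$ between $H(X_N)$ and its expectation has bounded, independent, centred entries above the diagonal, so the expectation of $\tr(E^4)$ is $O(N^3)$. Hence some outcome has $\|H(X_N)-\varepsilon Z\otimes J_N\|=O(N^{3/4})$. The spectrum of $Z\otimes J_N$ consists of that of $NZ$ together with zeros, and Weyl's inequalities finish the proof.
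\end{proof}

\subsection*{Matrices with a large negative eigenvalue}

Let $k\ge5$ be odd and let $A$ be the adjacency matrix of the undirected $k$-cycle. Its least eigenvalue $-2\cos\frac\pi k$ has orthonormal eigenvectors $\Zz$ and $\overline\Zz$. Put
\[
  Z_k=A+\bigl(2\cos\tfrac\pi k+2\cos\tfrac{2\pi}k\bigr)\bigl(\,\overline{\Zz\Zz^*}-\Zz\Zz^*\bigr).
\]
The second term is purely imaginary, so $Z_k\in\mathcal H$. This matrix has
\begin{equation}
\label{eq:ex1}
  \la_1=2,\qquad \mu=2\cos\tfrac{2\pi}k,\qquad \rho=4\cos\tfrac\pi k+2\cos\tfrac{2\pi}k .
\end{equation}

Next, let $k\ge4$ and $t=(1-\cos\frac{2\pi}k)/(1+(k-1)\cos\frac{2\pi}k)$. With $\Zz(j)=e^{2\pi ij/k}/\sqrt k$, put
\[
  Z_k'=tI+\tfrac{1-t}{k}J_k-(1+(k-1)t)\,\Zz\Zz^* .
\]
The diagonal is zero, and the choice of $t$ makes the real parts of the other entries non-negative. So $Z'_k\in\mathcal H$, and here
\begin{equation}
\label{eq:ex2}
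  \la_1=1,\qquad \mu=t\sim2\pi^2/k^3,\qquad \rho=1+(k-2)t .
\end{equation}

\subsection*{Bounds in terms of the two largest eigenvalues}

Let $H\in\mathcal H$. Both bounds are trivial if $\rho=\la_1$, so suppose that $\rho=-\la_n>\la_1$. Since $\tr H\ge0$, we then have $\mu=\la_2>0$. Let $\Zx$ and $\Zz$ be orthonormal eigenvectors for $\la_1$ and $\la_n$. The matrix
\[
  \mu I+(\la_1-\mu)\Zx\Zx^*-(\rho+\mu)\Zz\Zz^*-H
\]
is positive semidefinite. If $Q$ is a real positive semidefinite matrix with non-negative entries, then $\tr(HQ)\ge0$, and therefore
\begin{equation}
\label{eq:test}
  (\rho+\mu)\,\Zz^*Q\Zz\le\mu\tr Q+(\la_1-\mu)\,\Zx^*Q\Zx .
\end{equation}
Write $\Zz(v)=r_ve^{i\theta_v}$ with $r_v\ge0$, and for each integer $k$ define a vector of norm $1$ by $\Zz_k(v)=r_ve^{ik\theta_v}$.

Our first choice of $Q$ uses the polynomial $2(1+\cos\theta)^2=3+4\cos\theta+\cos2\theta$, familiar from proofs of the prime number theorem. Tang \cite{Ta} used polar coordinates and a non-negative cosine polynomial in a related way to bound the third eigenvalue of a graph.

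\begin{theorem}
\label{thm:linear}
Every $H\in\mathcal H$, and in particular every digraph of order at least $2$, satisfies
\[
  \rho\le\tfrac32(\la_1+\mu).
\]
If $\rho\le\alpha\la_1+\beta\mu$ holds for all such digraphs, then $\alpha+\beta\ge3$, and if $\alpha+\beta=3$, then $\alpha\ge\frac32$.
\end{theorem}

\begin{proof}
Let $Q_{uv}=r_ur_v(1+\cos(\theta_u-\theta_v))^2$. Then
\[
  Q=\tfrac32\Zz_0\Zz_0^*+\Zz_1\Zz_1^*+\Zz_{-1}\Zz_{-1}^*+\tfrac14\Zz_2\Zz_2^*+\tfrac14\Zz_{-2}\Zz_{-2}^* ,
\]
so $Q$ is positive semidefinite and $\tr Q=4$. The number $|\Zz_j^*\Zz_k|$ depends only on $|j-k|$. Let $a,b,c$ be its values for $|j-k|=1,2,3$. Then
\[
  q:=\Zz^*Q\Zz=1+\tfrac74a^2+b^2+\tfrac14c^2\ge1 .
\]
We claim that $\Zx^*Q\Zx\le\frac32q$. Given this, \eqref{eq:test} yields $\rho+\mu\le4\mu+\frac32(\la_1-\mu)$, which is the bound.

Let $\Zy_1,\dots,\Zy_4$ be the orthogonal projections of $\Zz_0,\Zz_{-1},\Zz_2,\Zz_{-2}$ onto $\Zz^\perp$. Let $G$ be their Gram matrix and let $W=\diag(\frac32,1,\frac14,\frac14)$. Since $\Zx\perp\Zz$,
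\[
  \Zx^*Q\Zx=\sum_jW_{jj}|\Zx^*\Zy_j|^2\le\la_1(W^{1/2}GW^{1/2}).
\]
It suffices to show that $P=\frac32qW^{-1}-G$ is positive semidefinite. The diagonal of $G$ is $(1-a^2,1-b^2,1-a^2,1-c^2)$, so
\begin{align*}
 P_{11}&=\tfrac{11}4a^2+b^2+\tfrac14c^2, &
 P_{22}&=\tfrac12+\tfrac{21}8a^2+\tfrac52b^2+\tfrac38c^2,\\
 P_{33}&=5+\tfrac{23}2a^2+6b^2+\tfrac32c^2, &
 P_{44}&=5+\tfrac{21}2a^2+6b^2+\tfrac52c^2.
\end{align*}
The projections of $\Zz_j$ and $\Zz_k$ have inner product $\Zz_j^*\Zz_k-(\Zz_j^*\Zz_1)(\Zz_1^*\Zz_k)$, and they have norm at most $1$. This gives the second column of the following table.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|c|c|c|c|}
\hline
(j,k)&\text{bound on }|G_{jk}|&p_{jk}&p_{kj}\\ \hline
(1,2)&a+ab&2a^2+\frac12a^2&\frac12+2b^2\\
(1,3)&b+a^2&\frac23b^2+\frac14a^2&\frac32+4a^2\\
(1,4)&b+ac&\frac13b^2+\frac14c^2&3+4a^2\\
(2,3)&c+ab&\frac38c^2+\frac12a^2&\frac83+2b^2\\
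(2,4)&a+bc&2a^2+\frac12b^2&\frac12+2c^2\\
(3,4)&1&\frac23&\frac32\\ \hline
\end{array}
\]
In each line, the Cauchy--Schwarz inequality gives $|G_{jk}|^2\le p_{jk}p_{kj}$. Hence
\[
  2|G_{jk}\xi_j\xi_k|\le p_{jk}|\xi_j|^2+p_{kj}|\xi_k|^2\qquad(\xi\in\mathbb C^4).
\]
Adding the entries of the table shows that $\sum_{k\ne j}p_{jk}\le P_{jj}$ for each $j$. Thus $\xi^*P\xi\ge0$, which proves the claim.

In \eqref{eq:ex1}, as $k\to\infty$, we have $(\la_1,\mu,\rho)\to(2,2,6)$ and $(\rho-3\mu)/(\la_1-\mu)\to\frac32$. With Lemma \ref{lem:blowup}, this proves the last statement.
\end{proof}

\begin{theorem}
\label{thm:gap}
Every $H\in\mathcal H$ satisfies
\[
  \rho\le\la_1+3\la_1(\mu/\la_1)^{2/3}
\]
whenever $H\ne0$. Even for digraphs, no bound of this form holds with an exponent greater than $2/3$, and the constant $3$ cannot be replaced by one less than $(2\pi^2)^{1/3}>2.70$.
\end{theorem}

\begin{proof}
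Scale $H$ so that $\la_1=1$, and write $\mu=y^3$ with $0<y\le1$. If $y\ge\frac12$, then $3y^2(2-y)\ge1$, which means that $\frac32(1+y^3)\le1+3y^2$. So Theorem \ref{thm:linear} applies.

Suppose that $y<\frac12$, and let $\delta=\pi y/2$. For an angle $\alpha$, let $V_\alpha$ be the set of all $v$ such that $\theta_v$ is within $\delta$ of $\alpha$ modulo $2\pi$. Let $\Zw_\alpha$ agree with $\Zz_0$ on $V_\alpha$ and vanish elsewhere. Put
\[
  Q=\frac1{2\delta}\int_0^{2\pi}\frac{\Zw_\alpha\Zw_\alpha^*}{\|\Zw_\alpha\|^2}\,d\alpha ,
\]
where the integrand is $0$ if $\Zw_\alpha=0$. Then $Q$ is positive semidefinite with non-negative entries, and $\tr Q\le\pi/\delta=2/y$. Each $v$ lies in $V_\alpha$ for a set of angles of measure $2\delta$. Hence $\frac1{2\delta}\int\|\Zw_\alpha\|^2d\alpha=1$, and the Cauchy--Schwarz inequality gives
\begin{gather*}
  \Zx^*Q\Zx\le\frac1{2\delta}\int\sum_{v\in V_\alpha}|\Zx(v)|^2\,d\alpha=1,\\
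  (\Zz^*Q\Zz)^{1/2}\ge\frac1{2\delta}\int|\Zw_\alpha^*\Zz|\,d\alpha
  \ge\frac1{2\delta}\int\sum_{v\in V_\alpha}r_v^2\cos(\theta_v-\alpha)\,d\alpha=\frac{\sin\delta}{\delta}.
\end{gather*}
So $\Zz^*Q\Zz\ge1-\delta^2/3\ge1-y^2$. By \eqref{eq:test},
\[
  (\rho+y^3)(1-y^2)\le1+2y^2-y^3\le(1+3y^2+y^3)(1-y^2),
\]
where the last step is equivalent to $3y+y^2\le2$. Thus $\rho\le1+3y^2$.

In \eqref{eq:ex2} we have $\mu\to0$ and $(\rho-1)/\mu^{2/3}\to(2\pi^2)^{1/3}$. Lemma \ref{lem:blowup} gives the remaining assertions.
\end{proof}

\section{Digraphs with small spectral radius}
\label{sec:small}

We first describe the gain graphs that appear in the classification. The first two are due to Greaves \cite{Gr}.

For $g\ge3$, the gain graph $T^{(i)}_{2g}$ has vertices $c_j,c'_j$ ($j\in\mathbb Z_g$). The block of $H$ with rows $c_j,c_j'$ and columns $c_{j+1},c'_{j+1}$ is
\[
  \pmat{1&-1\\1&-1}\quad\text{for }0\le j\le g-2,\qquad\text{and}\qquad \pmat{i&-i\\i&-i}\quad\text{for }j=g-1 ,
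\]
and there are no other edges. Block multiplication gives $H^2=4I$.

Let $K$ be the Hermitian adjacency matrix of the tournament in which one vertex dominates a directed triangle; then $K^2=3I$. We define digraphs $S_8^\dagger$ and $S_6$ by
\[
  H(S_8^\dagger)=\pmat{K&I\\I&-K},\qquad
  H(S_6)=\pmat{0&B\\B^*&0},\quad\text{where }B=\pmat{1&-i&1\\1&i&-i\\1&1&0}.
\]
The first matrix satisfies $H^2=4I$. For $\Zy=(1,-1,-1-i)^T$ we have $B\Zy=0$ and $B^*B=4I-\Zy\Zy^*$, so the second satisfies $H^3=4H$.

Let $L_{g,k}$ consist of an imaginary $g$-cycle and a pendant path with $k$ edges. These digraphs occur in the classification of Yu and van Dam \cite{YD}.

Finally, take a directed $4$-cycle and reverse one arc. This gives a negative $4$-cycle; fix one of its arcs $uv$. The digraph $F_1$ is obtained by joining $u$ to $v$ by a new path of three digons. The digraph $F_2$ is obtained by joining $u$ to $v$ by a new path of two digons, and attaching a pendant digon to one of the other two vertices of the $4$-cycle. Their characteristic polynomials are
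\begin{equation}
\label{eq:F}
  x^6-7x^4+13x^2-5\qquad\text{and}\qquad x^6-7x^4+12x^2-1 ,
\end{equation}
so $\rho(F_1)\approx2.0421$ and $\rho(F_2)\approx2.0491$. Both values lie between $2$ and $\La$.

\subsection*{Digraphs containing $S_6$ or $K_4$}

\begin{lemma}
\label{lem:S6}
If $S_6$ embeds in a connected small gain graph $X$, then $X$ is equivalent to $S_6$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex outside $S_6$. By Lemma \ref{lem:schur}(ii), the projections of $\Zb_v$ onto the eigenspaces of $S_6$ for $2$ and for $-2$ each have squared norm less than $\frac18$. The only other eigenvalue is $0$, so $\|H(S_6)\Zb_v\|^2<1$. The entries are Gaussian integers, and hence $H(S_6)\Zb_v=0$. The kernels of $B$ and $B^*$ are spanned by $(1,-1,-1-i)^T$ and $(1,i,-1-i)^T$. Neither contains a non-zero vector whose entries are units or zeros. Thus $\Zb_v=0$. Since $X$ is connected, it has no vertex outside $S_6$.
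\end{proof}

\begin{lemma}
\label{lem:K4}
A connected small gain graph $X$ with four pairwise adjacent vertices embeds in $S_8^\dagger$.
\end{lemma}

\begin{proof}
Let $Y$ be the subgraph on these vertices. By Corollary \ref{cor:triangle} its triangles are imaginary, so its $4$-cycles are real. Each off-diagonal entry of $H(Y)^2$ is thus a sum of two equal or opposite units, and it is $0$ by Lemma \ref{lem:square}(ii) applied to $Y$. Switch so that one row of $H(Y)$ is $(0,i,i,i)$. The other off-diagonal entries are then $\pm i$, and $H(Y)^2=3I$ forces them to form a directed triangle. So we may assume that $H(Y)=K$.

Each $a\in V(Y)$ has at most one neighbour $a'$ outside $Y$. If $a'$ exists, then $d(a)=4$ and Lemma \ref{lem:square}(i) applies. For $b\in V(Y)\setminus\{a\}$ it gives $0=(H^2)_{ab}=H_{aa'}H_{a'b}$, so $a'$ has no other neighbour in $Y$. Switch so that $H_{aa'}=1$ whenever $a'$ exists. For $w\notin V(Y)$ we get
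\[
  0=(H^2)_{aw}=H_{a'w}+\sum_{b\in V(Y)}H_{ab}H_{bw}.
\]
Thus $H_{a'b'}=-H_{ab}$, and $H_{a'w}=0$ if $w$ has no neighbour in $Y$. As $X$ is connected, it is a subgraph of $S_8^\dagger$.
\end{proof}

\subsection*{A shortest imaginary cycle}

In the next three lemmas, $X$ is a connected small gain graph that has an imaginary cycle and has no four pairwise adjacent vertices. Let $C=c_0c_1\cdots c_{g-1}$ be a shortest imaginary cycle, with indices modulo $g$. It has no chord, since a chord would create a shorter imaginary cycle. For any choice of starting vertex and direction, switching and conjugation allow us to assume that
\begin{equation}
\label{eq:normal}
  H(c_j,c_{j+1})=1\quad(0\le j\le g-2),\qquad H(c_{g-1},c_0)=i .
\end{equation}

A vertex $v\notin V(C)$ is a \emph{twin} of $c_j$ (with respect to $C$) if its neighbours on $C$ are exactly $c_{j-1}$ and $c_{j+1}$, and the $4$-cycle $vc_{j-1}c_jc_{j+1}$ is negative. Replacing $c_j$ by $v$ then gives another shortest imaginary cycle. So the negative $4$-cycle is the only real cycle of $C+v$.

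\begin{lemma}
\label{lem:attach}
Every vertex $v\notin V(C)$ with at least two neighbours on $C$ is a twin.
\end{lemma}

\begin{proof}
The neighbours of $v$ divide $C$ into segments, each of which forms a cycle with $v$. The product of the weights of these cycles is the weight of $C$. So one of them is imaginary, and its segment has length at least $g-2$.

Let $g\ge4$. If $v$ is adjacent to consecutive vertices, say $c_0$ and $c_1$, then the triangle $vc_0c_1$ is real. By Corollary \ref{cor:triangle}, $v$ is also adjacent to $c_{-1}$ and $c_2$. But then all segments have length at most $g-3$. Hence every segment has length at least $2$, and there are just two, of lengths $2$ and $g-2$. The $4$-cycle so formed is real if $g\ge5$, and one of the two $4$-cycles is real if $g=4$.

If $g=3$, then $v$ has exactly two neighbours on $C$. It forms an imaginary triangle with them, since otherwise $C$ would be real by Corollary \ref{cor:triangle}. So the $4$-cycle in $C+v$ is real.

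In all cases, the neighbours of $v$ on $C$ are $c_{j-1}$ and $c_{j+1}$ for some $j$ such that $vc_{j-1}c_jc_{j+1}$ is real. If its weight were $1$, the $(c_{j-1},c_{j+1})$-entry of $H(C+v)^2$ would have modulus $2$, or $\sqrt5$ if $g=4$. This contradicts Lemma \ref{lem:square}(ii) for $C+v$.
\end{proof}

\begin{lemma}
\label{lem:twin}
If some vertex of $C$ has a twin, then $X$ embeds in $T_{2g}^{(i)}$ or is equivalent to $S_6$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:S6}, we may assume that $S_6$ does not embed in $X$. Let $c_0'$ be a twin of $c_0$, and let $C'=c_0'c_1\cdots c_{g-1}$ and $Y=C+c_0'$. In addition to \eqref{eq:normal}, we may assume that $H(c_0',c_1)=1$ and $H(c_{g-1},c_0')=-i$. Writing $\Ze_v$ for the standard basis vectors, consider the orthonormal basis
\[
  \Zf_0=\frac{\Ze_{c_0}+\Ze_{c_0'}}{\sqrt2},\qquad
  \Zf_j=\Ze_{c_j}\quad(0<j<g),\qquad
  \Zf_g=\frac{\Ze_{c_0}-\Ze_{c_0'}}{i\sqrt2}.
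\]
In this basis, $H(Y)$ is the matrix of a path whose two end edges have weight $\sqrt2$ and whose other edges have weight $1$. Put $\eta_0=\eta_g=1/\sqrt2$, and $\eta_j=1$ otherwise. Then $\rho(Y)=2$, and $\Zx_\pm=\sum_j(\pm1)^j\eta_j\Zf_j$ are eigenvectors for $\pm2$ with $\|\Zx_\pm\|^2=g$. Inverting the tridiagonal matrix $\La I-H(Y)$ gives
\[
  R_{jk}:=\Zf_j^*R_Y\Zf_k=2\La\,\eta_j\eta_k\,\frac{\cosh(j\tau)\cosh((g-k)\tau)}{\sinh(g\tau)}\qquad(0\le j\le k\le g).
\]
In particular, $R_{jj}\ge\La\coth(g\tau)>\La$ for every $j$. Since $\Ze_{c_0}$ and $\Ze_{c'_0}$ equal $(\Zf_0\pm i\Zf_g)/\sqrt2$, all diagonal entries of $R_Y$ in the standard basis exceed $\La$ as well.

Let $v\notin V(Y)$ have a neighbour in $Y$. By Lemma \ref{lem:schur}(i) it has at least two. We distinguish four cases, applying Lemma \ref{lem:attach} to both $C$ and $C'$. We are free to exchange $c_0$ with $c_0'$ and to reverse the cycle before normalizing.

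\smallskip
\emph{Case 1: $v$ is adjacent to neither $c_0$ nor $c_0'$.} Then $v$ is a twin of some $c_j$ with $j\ne\pm1$. Also $j\ne0$, since otherwise $C'+v$ would contain a cycle of weight $1$.

\smallskip
\emph{Case 2: $v$ is adjacent to exactly one of them.} We may assume that $v$ is adjacent to $c_0'$ and is a twin of $c_1$ with respect to $C'$. Up to a unit, $\Zb_v=\Ze_{c_0'}-\Ze_{c_2}$. Hence
\[
  \Zb_v^*R_Y\Zb_v=R_{00}+R_{22}-\sqrt2R_{02}
  =R_{00}+2\La\,\frac{(\cosh2\tau-1)\cosh((g-2)\tau)}{\sinh(g\tau)}>\La ,
\]
which is impossible.

\smallskip
\emph{Case 3: $v$ is adjacent to both, and $vc_0c_1c_0'$ is imaginary.} Then $g\le4$, so $|\Zx_\pm^*\Zb_v|^2<\frac12$ by Lemma \ref{lem:schur}(ii). Switch so that $\Zb_v(c_0)=1$ and $\Zb_v(c_0')=\pm i$. Let $\beta$ be the sum of the remaining entries of $\Zb_v$; at most one of them is non-zero. Then $\Zx_+^*\Zb_v$ equals $1+i+\beta$ if $\Zb_v(c_0')=i$, and equals $\beta$ otherwise. It follows that $\Zb_v=\Ze_{c_0}-i\Ze_{c_0'}$. If $g=3$, then $\Zx_-^*\Zb_v=1-i$, a contradiction. If $g=4$, the block of $H$ with rows $c_0,c_0',c_2$ and columns $c_1,c_3,v$ is $B$. Then $Y+v$ is $S_6$, contrary to our assumption.

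\smallskip
\emph{Case 4: $v$ is adjacent to both, and $vc_0c_1c_0'$ is real.} Then $vc_0c_{-1}c_0'$ is real too. If $v$ has no other neighbour in $Y$, then $\Zb_v$ is $\sqrt2\,\Zf_0$ or $\sqrt2\,\Zf_g$ up to a unit, and $\Zb_v^*R_Y\Zb_v=2R_{00}>\La$. So $v$ is a twin of $c_1$ or $c_{-1}$ with respect to $C$, say of $c_1$. The cycle $vc_0'c_1c_2$ of $C'+v$ is then real, and hence negative.

\smallskip
These conclusions hold for every twin $c_j'$ in place of $c_0'$. Since $X$ is connected, it consists of $C$ and twins, at most one for each $c_j$. Twins $c_j'$ and $c_k'$ are adjacent exactly when $k=j\pm1$. Switch each twin so that $H(c_j',c_{j+1})=H(c_j,c_{j+1})$. Then $H(c_{j-1},c_j')=-H(c_{j-1},c_j)$ by the definition of a twin, and $H(c_j',c_{j+1}')=-H(c_j,c_{j+1})$ by Case 4. These are the entries of $T^{(i)}_{2g}$.
\end{proof}

\begin{lemma}
\label{lem:notwin}
If no vertex of any shortest imaginary cycle has a twin, then $X=C$, or $X$ embeds in $S_8^\dagger$, or $X$ is equivalent to one of $L_{g,1}$, $L_{3,k}$, $L_{4,2}$, $F_1$, $F_2$.
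\end{lemma}

\begin{proof}
Call a vertex outside $C$ a \emph{leg} if it has a neighbour on $C$. By Lemma \ref{lem:attach}, this neighbour is unique. Hence $H^2(c_j,c_{j+2})\ne0$; for $g=4$ this uses that $C$ is imaginary. By Lemma \ref{lem:square}(i), the vertices of $C$ have degree at most $3$. We assume \eqref{eq:normal}, and switch so that the edges from $C$ to its legs have entry $1$. Put
\[
  s_j=\frac{\sinh j\tau}{\sinh\tau},\qquad t=2\cosh g\tau,\qquad
  \sigma=\La t-s_g=2\varphi^{(3-g)/2}\le2 .
\]
The sequence $s_j$ is increasing, with $s_1=1$ and $s_2=\La$. Multiplication by $\La I-H(C)$ shows that
\[
  R_C(c_0,c_j)=(s_{g-j}-is_j)/t\qquad(0\le j<g).
\]
All diagonal entries of $R_C$ are equal, so $M_C(u,u)=\sigma/t>0$ for each leg $u$. If there are no legs, then $X=C$.

\smallskip
\emph{Suppose there is exactly one leg.} Let $r_k$ be the diagonal entry of $R_{L_{g,k}}$ at the end $u_k$ of the pendant path. Then $r_1=t/\sigma=(\varphi^g+1)/(2\La)$. If $r_k<\La$, then $\la_1(L_{g,k+1})<\La$ and $r_{k+1}=1/(\La-r_k)$. We find that
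\begin{equation}
\label{eq:tails}
\begin{cases}
 r_k=\sqrt\varphi\ \text{ for all }k, &\text{if }g=3;\\
 r_1\approx1.908\ \text{ and }\ r_2>\La, &\text{if }g=4;\\
 r_1>\La, &\text{if }g\ge5.
\end{cases}
\end{equation}
All these numbers exceed $\La/2$.

Starting with $k=1$, suppose that $Y=L_{g,k}$ is a subgraph of $X$ in which only $u_k$ can have outside neighbours. If $r_k>\La$, it has none, by Lemma \ref{lem:schur}(i). Suppose that it has two, $v$ and $w$, joined to it with entry $1$. Corollary \ref{cor:triangle} shows that $H_{vw}\ne\pm1$. Then
\[
  |M_Y(v,w)|=|H_{vw}+r_k|\ge r_k>\La-r_k=M_Y(v,v)=M_Y(w,w),
\]
a contradiction. So either $X=Y$, or the same situation occurs for $k+1$. By \eqref{eq:tails}, $X$ is equivalent to $L_{g,1}$, $L_{3,k}$ or $L_{4,2}$.

\smallskip
\emph{Suppose there are at least two legs.} Let $u$ and $v$ be any two. We may assume that they are attached to $c_0$ and $c_j$, where $1\le j\le g/2$. Since $M_C$ is positive semidefinite,
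\[
  |tH_{uv}+s_{g-j}-is_j|\le\sigma\le2 .
\]
As $s_{g-j}\ge\La>2$, the real part forces $H_{uv}=-1$. The imaginary part then forces $j=1$. Thus any two legs form a negative $4$-cycle with an edge of $C$. The principal submatrix of $M_C$ on $\{u,v\}$ is
\begin{equation}
\label{eq:twolegs}
  \frac1t\pmat{\sigma&\zeta\\ \overline\zeta&\sigma},\qquad\text{where }\zeta=t-s_{g-1}+i .
\end{equation}
If $g\ge6$, then $\sigma<1\le|\zeta|$. If $g=5$, then $\zeta=-2/\La+i$ and $|\zeta|^2>1.9>\sigma^2$. Therefore $g\le4$. Let $Y=C+u+v$.

If $g=4$, there is no third leg, since no three vertices of $C$ are pairwise adjacent. Here $t=3$, $\sigma^2=2\sqrt5-2$ and $\zeta=2-\sqrt5+i$. So \eqref{eq:twolegs} is positive definite, and
\[
  R_Y(u,u)=R_Y(v,v)=\frac{3\sigma}{6\sqrt5-12}>3>\La .
\]
Hence no further vertex is adjacent to exactly one of $u,v$. None is adjacent to both, by Corollary \ref{cor:triangle}, since all triangles are real. So $X=Y$, which is equivalent to $F_1$.

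Let $g=3$. If there are three legs, they form an imaginary triangle, whose vertices also have degree at most $3$. Then $X$ consists of the two triangles, and is equivalent to the subgraph of $S_8^\dagger$ on $a,b,c,a',b',c'$. Here $a,b,c,d$ and $a',b',c',d'$ index the two halves of $H(S_8^\dagger)$.

It remains to consider $g=3$ with exactly two legs. Now $t=\La(\sqrt5-1)$, $\sigma=2$ and $\zeta=1/\La+i$. Again \eqref{eq:twolegs} is positive definite, and the block of $R_Y$ on $\{u,v\}$ is
\[
  \frac1{\sqrt5}\pmat{2\La&-1-i\La\\-1+i\La&2\La}.
\]
Since $H^2(u,c_2)\ne0$ and $H^2(v,c_2)\ne0$, each of $u,v$ has at most one neighbour outside $Y$. If neither has one, then $X=Y$ embeds in $S_8^\dagger$ on $a,b,c,a',b'$.

Let $w$ be such a neighbour. If $w$ is adjacent to both $u$ and $v$, then $uvw$ is imaginary by Corollary \ref{cor:triangle}. After switching, $(\Zb_w(u),\Zb_w(v))=(1,\pm i)$ and $\Zb_w^*R_Y\Zb_w=(4\pm2)\La/\sqrt5$. The sign must be negative, so $Y+w$ is unique up to equivalence. It is therefore equivalent to the subgraph of $S_8^\dagger$ on $a,b,c,a',b',d'$, which is small and has this form. If $w$ is adjacent to only one of $u,v$, then $Y+w$ is equivalent to $F_2$. In both cases
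\[
  M_Y(w,w)=\La(1-2/\sqrt5)<0.22 .
\]
If $u$ and $v$ had distinct outside neighbours $w$ and $w'$, joined to them with entry $1$, then
\[
  |M_Y(w,w')|\ge|\real H_{ww'}-1/\sqrt5\,|\ge1/\sqrt5>0.22 ,
\]
which is impossible. So $w$ is the only outside vertex with a neighbour in $Y$. A neighbour $w'$ of $w$ outside $Y$ would give the principal minor $\La M_Y(w,w)-1<0$ of $M_Y$. Hence $X=Y+w$.
\end{proof}

We can now assemble the classification.

\begin{theorem}
\label{thm:main}
A connected digraph $X$ has $\rho(X)\le\sqrt{2+\sqrt5}$ if and only if it is equivalent to one of the following:
\begin{enumerate}[\rm (i)]
\item a connected signed graph with spectral radius at most $\sqrt{2+\sqrt5}$;
\item a connected induced subgraph of $T_{2g}^{(i)}$ $(g\ge3)$, $S_8^\dagger$ or $S_6$;
\item $L_{g,1}$ $(g\ge3)$, $L_{3,k}$ $(k\ge2)$ or $L_{4,2}$;
\item $F_1$ or $F_2$.
\end{enumerate}
Every gain graph in {\rm (i)--(iv)} is equivalent to a digraph.
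\end{theorem}

\begin{proof}
Let $X$ be small. If it has no imaginary cycle, then (i) holds. Otherwise one of Lemmas \ref{lem:K4}, \ref{lem:twin} and \ref{lem:notwin} applies; note that an imaginary $g$-cycle embeds in $T_{2g}^{(i)}$.

Conversely, the gain graphs in (ii) have $\rho\le2$, and those in (iv) are small by \eqref{eq:F}. Those in (iii) have $\la_1<\La$, by $\sigma>0$ and \eqref{eq:tails}. Their only cycle is imaginary, so $-H$ is equivalent to $H$ and $\rho=\la_1$. The last statement is Proposition \ref{prop:realize}.
\end{proof}

The signed graphs in (i) are exactly those listed in \cite[Theorem 2.4]{WDHL}.

\section{Examples}
\label{sec:examples}

We conclude by separating the digraphs in Theorem \ref{thm:main}(ii)--(iv) at the value $2$.

\begin{corollary}
\label{cor:two}
Let $X$ be a connected digraph with an imaginary cycle.
\begin{enumerate}[\rm (i)]
\item $\rho(X)\le2$ if and only if $X$ embeds in $S_6$, $S_8^\dagger$ or some $T_{2g}^{(i)}$.
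\item $2<\rho(X)\le\sqrt{2+\sqrt5}$ if and only if $X$ is equivalent to $L_{g,1}$ $(g\ge5)$, $L_{3,k}$ $(k\ge3)$, $L_{4,2}$, $F_1$ or $F_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The value of $\det(2I-H)$ is $2$ for an imaginary $g$-cycle and $g$ for a path on $g-1$ vertices. Expanding along the pendant path gives
\[
  \det(2I-H(L_{g,k}))=2-k(g-2).
\]
So $\rho(L_{g,k})>2$ unless $(g,k)$ is $(3,1)$, $(3,2)$ or $(4,1)$. The digraph $L_{3,2}$ contains $L_{3,1}$ and embeds in $S_8^\dagger$ on $a,b,c,a',d'$. The digraph $L_{4,1}$ is obtained from $S_6$ by deleting the first column of $B$. The rest follows from Theorem \ref{thm:main} and \eqref{eq:F}.
\end{proof}

The digraph $S_6$ has underlying graph $K_{3,3}$ minus an edge and spectrum $\{2^{(2)},0^{(2)},-2^{(2)}\}$. By Lemma \ref{lem:S6}, it lies in no larger connected digraph with $\rho\le\La$. Theorem~1 of \cite{GaMu}, as stated in the arXiv version, says that every connected digraph with $\rho\le2$ embeds in a member of a certain list of connected $4$-regular digraphs. Since $S_6$ is not $4$-regular, it embeds in none of them. Corollary \ref{cor:two}(i) shows that, for digraphs with an imaginary cycle, $S_6$ is the only addition that this list needs.

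\end{document}
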